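\documentclass[reqno]{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{con}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\oc}{{\mathcal O}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\bl}{{\mathcal B}}
\newcommand{\nb}{{\mathcal N}}

\begin{document}

\title{On the Laface--Ugaglia conjecture for linear systems of $\p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface and Ugaglia conjectured that a linear system of $\p^3$ in
standard form can be special only because of a line through two of
its points or a quadric through nine of them. We disprove the
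conjecture for every number $r\geq 10$ of points. We also give a
special system in standard form whose only element is twice an
irreducible sextic, and we compute dimensions in a family of systems
with arbitrarily many points of unbounded multiplicity.
\end{abstract}
\maketitle

\section*{Introduction}

Consider the surfaces of degree $d$ in $\p^3$ having assigned
multiplicities at $r$ general points. They form a linear system,
which is called {\em special} if it is non-empty and the conditions
imposed by the points are dependent. In the plane, the
Harbourne--Hirschowitz conjecture (see~\cite{hi}) attributes all
speciality to $(-1)$-curves.

In~\cite{lu} Laface and Ugaglia proposed an analogue for $\p^3$.
Using Cremona transformations one reduces to systems in {\em standard
form}. Such a system should be special exactly when a line through
two of the points, or a quadric through nine of them, satisfies a
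certain inequality (Conjecture~\ref{conj}). They gave a second
version in~\cite{lu2}. The conjecture has been proved for $r\leq 8$
by De Volder and Laface~\cite{dl}. In its second version it is also
known for multiplicities at most five (see~\cite{bb,du,bbcs}), for
nine points of multiplicity at most eight~\cite{bdp2}, and for some
infinite families (see~\cite{bdp2,ga}).

In this paper we show that both versions are false, for two different
reasons. First, a union of quadrics in a pencil can cause speciality
although none of its components satisfies the inequality. This gives
infinitely many counterexamples for each $r\geq 10$, with arbitrarily
large speciality, in which the two inequalities fail by an arbitrarily
large amount (Theorem~\ref{main}). Second, lines and quadrics are not
the only source of speciality. The system $\ls_3(12,6^7,4^3,2)$ is
expected to be empty, but it consists of twice an irreducible sextic
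(Theorem~\ref{sextic}). Hence it is not even true that a special
system in standard form has one of these lines or a quadric in its
base locus, which is the form given to the conjecture
in~\cite[Section 6]{bdp1}.

In the positive direction, we prove that unions of quadrics determine
the dimension of $\ls_3(2m,m^7,m-1,a_1,\ldots,a_s)$. This holds for
all $m$ if $s\leq 2$, and for all but at most $\max a_i-1$ values of
$m$ in general (Theorem~\ref{levelone}). The closest earlier results
are the computation for $\ls_3(2m,m^8,a)$ in~\cite{bdp2} and
Zahariuc's theorem on Du Val systems of plane curves~\cite{za}.

The only number of points for which we do not decide the conjecture
is $r=9$. We show that this case follows from the
Harbourne--Hirschowitz conjecture for ten points
(Proposition~\ref{nine}). So the bound $r\geq 10$ is optimal unless
the planar conjecture is false too.

Section 1 contains the notation and the statement of the conjecture.
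The two kinds of counterexamples are constructed in Sections 2 and 3.
Section 4 is devoted to the dimension formula and Section 5 to systems
through nine points. Section 6 collects some examples.

\section{Preliminaries}

We work over $\co$. The points $p_1,\ldots,p_r\in\p^3$ are very
general. This is no restriction, since a given system has constant
dimension on a Zariski open set of configurations. Let $X$ be the
blow-up of $\p^3$ at these points, with hyperplane class $H$,
exceptional divisors $E_i$ and canonical class $K$. As in~\cite{lu},
the symbol $\ls=\ls_3(d,m_1,\ldots,m_r)$ stands both for the class
$dH-\sum m_iE_i$ and for its linear system, and exponents denote
repeated multiplicities. For $n\geq 0$ we put
\[
T_n=\binom{n+1}{2},\qquad P_n=T_1+\cdots+T_n=\binom{n+2}{3},
\]
and we put $T_n=P_n=0$ for $n<0$. If all $m_i\geq -1$, then
$h^2(\ls)=0$. If moreover $d\geq -3$, then
\[
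h^0(\ls)-h^1(\ls)=\chi(\ls)=\binom{d+3}{3}-\sum_{i=1}^r P_{m_i}.
\]
The {\em virtual dimension} is $v(\ls)=\chi(\ls)-1$, and
$\dim\ls=h^0(\ls)-1$.

\begin{defi}
The system $\ls$ is {\em special} if it is non-empty and
$\dim\ls>v(\ls)$. It is in {\em standard form} if
$m_1\geq\cdots\geq m_r\geq 0$ and $2d\geq m_1+m_2+m_3+m_4$. For
$r\geq 8$ its {\em level} is $c(\ls)=4d-m_1-\cdots-m_8$.
\end{defi}

The line $l_{ij}$ through $p_i$ and $p_j$ satisfies
$\ls l_{ij}=d-m_i-m_j$. Let $Q\subset X$ be the strict transform of
the quadric through $p_1,\ldots,p_9$. It is the blow-up of a smooth
quadric at nine general points, and we put
\begin{equation}\label{q}
q(\ls)=\chi(\ls_{|Q})=\chi(\ls)-\chi(\ls-Q)=(d+1)^2-\sum_{i=1}^9T_{m_i}.
\end{equation}
One has $Q(\ls-Q)(\ls-K)=2q(\ls)$. If the multiplicities are
non-increasing, any other choice of nine points gives a value at least
$q(\ls)$. For $d\geq m_1$, projection from $p_1$ identifies $\ls_{|Q}$
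with the plane system through ten general points
\begin{equation}\label{plane}
\ls_2(2d-m_1,(d-m_1)^2,m_2,\ldots,m_9)
\end{equation}
(see the appendix of~\cite{dl}). In this notation
\cite[Conjecture 4.1]{lu} reads as follows.

\begin{con}[Laface--Ugaglia]\label{conj}
A non-empty system $\ls$ in standard form is special if and only if
$q(\ls)<0$ or $\ls l_{ij}\leq -2$ for some $i\neq j$.
\end{con}

The ``if'' part is proved in~\cite[Section 4]{lu}. The second version
\cite[Conjecture 6.3]{lu2} predicts that $\dim\ls=\dim(\ls-Q)$ when
$q(\ls)\leq 0$, and that a non-empty system with $q(\ls)>0$ has
dimension
\begin{equation}\label{formula}
v(\ls)+\sum_{t_{ij}\geq 2}\binom{t_{ij}+1}{3},
\qquad t_{ij}=m_i+m_j-d,\quad i<j.
\end{equation}
A special system in standard form with $q(\ls)>0$ and all
$\ls l_{ij}\geq 0$ therefore contradicts both versions.

\section{Unions of quadrics}

The quadrics through $p_1,\ldots,p_8$ form a pencil, of class
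$F=2H-E_1-\cdots-E_8$. Its base curve is a smooth elliptic quartic
$C$, and $\ls C=c(\ls)$. Let $Q_i$, of class $F-E_{8+i}$, be the
element of the pencil through $p_{8+i}$, and put
$q_i(\ls)=\chi(\ls_{|Q_i})$.

\begin{propo}\label{union}
Let $1\leq n\leq r-8$. Suppose that $d\geq 2n$, that
$m_1,\ldots,m_8\geq n$ and that the other multiplicities are positive.
Then
\[
\dim\ls-v(\ls)\geq\binom{n}{2}c(\ls)-\sum_{i=1}^nq_i(\ls).
\]
\end{propo}
\begin{proof}
Subtracting $Q_i$ lowers $d$ by $2$ and each of $m_1,\ldots,m_8$ by
$1$, so it does not change the level. For $j\neq i$ it does not change
$m_{8+j}$ either, and~\eqref{q} gives
\[
q_j(\ls-Q_i)=q_j(\ls)-4d+m_1+\cdots+m_8=q_j(\ls)-c(\ls).
\]
Let $\ls'=\ls-Q_1-\cdots-Q_n$. Removing the quadrics one at a time we
find
\[
v(\ls')=v(\ls)-\sum_{j=1}^n\bigl(q_j(\ls)-(j-1)c(\ls)\bigr).
\]
Since $\dim\ls\geq\dim\ls'\geq v(\ls')$, the result follows.
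\end{proof}

The lower bound can be positive even when all the $q_i$ are positive.
Two quadrics are enough for this.

\begin{theo}\label{main}
For every $r\geq 10$ and every $N\geq 1$ there are infinitely many
systems $\ls$ in standard form, with exactly $r$ positive
multiplicities, such that
\[
v(\ls)\geq N,\qquad q(\ls)\geq N,\qquad \ls l_{ij}\geq N
\ \text{ for all } i\neq j,
\]
and $\dim\ls\geq v(\ls)+N$. In particular both versions of the
conjecture are false for every $r\geq 10$.
\end{theo}
\begin{proof}
Fix $k\geq N$ with $k\equiv 3\pmod 4$. For a large integer $n$ put
\[
a=8kn+1,\qquad m=8kn^2+3n-\frac{k+1}{4},
\]
and consider
\[
\ls=\ls_3(2m+k,m^8,a^2,1^{r-10}).
\]
Since $m\geq a$, the system is in standard form and
$\ls l_{ij}\geq k$. Its level is $4k$. We have
\begin{equation}\label{step}
(2i+k+1)^2-8T_i=4ki+(k+1)^2\qquad\text{for all } i\geq 0,
\end{equation}
while $T_a=32k^2n^2+12kn+1=4km+k^2+k+1$. Hence
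$q(\ls)=q_1(\ls)=q_2(\ls)=k$, and Proposition~\ref{union} applied to
$Q_1+Q_2$ gives
\[
\dim\ls-v(\ls)\geq 4k-2k\geq N.
\]
Finally, the left side of~\eqref{step} is the difference between the
Euler characteristics of $\ls_3(2i+k,i^8)$ and
$\ls_3(2i-2+k,(i-1)^8)$. Summing over $1\leq i\leq m$ we obtain
\[
\chi(\ls)\geq 2km(m+1)-2P_a-(r-10).
\]
The first term grows like $n^4$ and the second like $n^3$, so
$v(\ls)\geq N$ for large $n$.
\end{proof}

\section{A double sextic}

Theorem~\ref{main} might suggest that the conjecture can be repaired
by allowing unions of quadrics. In this section we show that it
cannot. As in the classical case of $\ls_3(4,2^9)$, the example is a
double surface.

For $i=8,9,10$ let $R_i$ be the quadric through the nine points of
$\{p_1,\ldots,p_{10}\}$ other than $p_i$. The system
\[
\bl=\ls_3(6,3^7,2^3)
\]
contains $R_8+R_9+R_{10}$, and $\chi(\bl)=84-70-12=2$. This system
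already appears in~\cite[Lemma 4.3]{lu}.

\begin{lemma}\label{pencil}
The system $\bl$ is a pencil whose general element is irreducible, and
$h^0(2\bl)\leq 4$.
\end{lemma}
\begin{proof}
In each row of the following table we restrict a system to a quadric.
The residual system is the one in the next row, and after the last
row it is $R_8$. The third column gives the plane
system~\eqref{plane}.
\[
\begin{array}{l|l|l|c}
\text{system} & \text{quadric} & \text{restriction} & h^0\\ \hline
2\bl=\ls_3(12,6^7,4,4,4) & R_{10} & \ls_2(18,6^8,4,4) & 2\\
\ls_3(10,5^7,3,3,4) & R_9 & \ls_2(15,5^8,3,4) & 0\\
\ls_3(8,4^7,2,3,3) & R_8 & \ls_2(12,4^8,3,3) & 0\\
\bl=\ls_3(6,3^7,2,2,2) & R_{10} & \ls_2(9,3^8,2,2) & 1\\
\ls_3(4,2^7,1,1,2) & R_9 & \ls_2(6,2^8,1,2) & 0
\end{array}
\]
The last column follows from Yang's theorem~\cite[Theorem 1 and Lemma
7]{ya}: a plane system with general points of multiplicity at most
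$m\leq 7$ and degree at least $3m$ has $h^0=\max(\chi,0)$. Reading the
table upwards we get $h^0(\bl-R_{10})\leq 1$, $h^0(\bl)\leq 2$ and
$h^0(2\bl)\leq 4$.

So $\bl$ is a pencil and $R_{10}$ is not a fixed component of it. By
symmetry neither is $R_8$ or $R_9$, hence $\bl$ has no fixed
components. If the general element were reducible, then by Bertini's
theorem it would be a sum of $k\geq 2$ elements of another pencil. Its
multiplicities at $p_1$ and $p_8$ would then be divisible by $k$. But
these multiplicities are $3$ and $2$, because this is so for
$R_8+R_9+R_{10}$.
\end{proof}

\begin{theo}\label{sextic}
The system $\ls=\ls_3(12,6^7,4^3,2)$ is in standard form and satisfies
\[
v(\ls)=-2,\qquad q(\ls)=2,\qquad \ls l_{ij}\geq 0
\ \text{ for all } i\neq j.
\]
It has exactly one element, which is twice an irreducible sextic $S$,
and $S$ contains none of the lines $l_{ij}$.
\end{theo}
\begin{proof}
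We have $\chi(\ls)=455-7\cdot 56-3\cdot 20-4=-1$ and
$q(\ls)=169-7\cdot 21-2\cdot 10=2$, and the other numerical statements
are clear. Let $S$ be the element of $\bl$ through $p_{11}$. It is
irreducible by Lemma~\ref{pencil}, and $2S\in\ls$. Thus $\ls$ is
special.

Let $f,g$ be a basis of $H^0(\bl)$ with $g$ irreducible, and put
$t=f/g$. Dividing by $g^2$ we regard $H^0(2\bl)$ as a space of
rational functions containing $1,t,t^2$. If these span it, then a
double point at $p_{11}$ imposes two conditions and $h^0(\ls)=1$.
Otherwise there is a basis $1,t,t^2,\varphi$. Suppose that
$d\varphi\wedge dt=0$. Then $\varphi$ is constant on the general
element of $\bl$, which is irreducible, so $\varphi\in\co(t)$. Its only
pole is along $g=0$ and has order at most $2$. Hence $\varphi$ is a
polynomial in $t$ of degree at most $2$, a contradiction. Therefore
$d\varphi\wedge dt\neq 0$ at $p_{11}$, the double point imposes at
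least three conditions, and again $h^0(\ls)=1$.

If $i,j\leq 10$, then $l_{ij}$ does not lie on $R_8+R_9+R_{10}$, so it
does not lie on the general element $S$ of $\bl$. If $S$ contained
$l_{i,11}$ for a general choice of $p_{11}$, then $t$ would be constant
on the general line through $p_i$. Every element of $\bl$ would be a
cone with vertex $p_i$, which is false for $R_8+R_9+R_{10}$.
\end{proof}

\section{Linear systems of level one}

In this section we show that, in the first positive level, unions of
quadrics give the exact dimension outside a short range of degrees. If
$\ls$ is in standard form of level one, then the sums
$m_1+\cdots+m_4$ and $m_5+\cdots+m_8$ must be $2d$ and $2d-1$. This
forces
\[
\ls=\ls_3(2m,m^7,m-1,a_1,\ldots,a_s).
\]
From now on $a_1,\ldots,a_s$ are arbitrary positive integers. For
$m\in\z$ we put
\[
D_m=mF+E_8-\sum_{i=1}^sa_iE_{8+i},\qquad h(m)=h^0(D_m).
\]
The function $h$ is non-decreasing and vanishes for $m<0$. We have
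$\chi(mF+E_8)=T_{m+1}$ for $m\geq 0$. Considering the subsystems
$D_m-\sum k_iQ_i$, we see that $h(m)\geq\Phi(m)\geq 0$, where
\begin{equation}\label{Phi}
\Phi(m)=\max\Bigl\{T_{m+1-\sum k_i}-\sum_{i=1}^sP_{a_i-k_i}\ \Big|\
0\leq k_i\leq a_i\Bigr\}.
\end{equation}
We are going to prove the opposite inequality by adding one point at a
time and restricting to the quadric of the pencil through it.

Let $Y$ be the strict transform of a general quadric of the pencil.
Then $F_{|Y}=C$, $C^2=0$, and $D_m$ restricts to $M_m=mC+e_8$, where
$e_8={E_8}_{|Y}$. For the complete system $|M_m|$ the next lemma is a
case of Zahariuc's theorem~\cite{za}. We need it for all subspaces.
The proof passes to the normal bundle of an elliptic curve. This
degeneration is also used in the recent proof of Nagata's conjecture
(see~\cite{oai,te}), and it is related to the use of elliptic ruled
surfaces in~\cite{za}.

\begin{lemma}\label{theta}
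Let $m\geq 0$ and $a\geq 1$. Then $h^0(Y,M_m)\leq m+1$, and a general
point of $Y$ of multiplicity $a$ imposes $\min(\dim U,T_a)$ conditions
on any given subspace $U\subseteq H^0(Y,M_m)$.
\end{lemma}
\begin{proof}
Let $\nb$ be the normal bundle of $C$ in $Y$. A section vanishing to
order exactly $j$ along $C$ has $0\leq j\leq m$, and it induces a
non-zero section of ${M_m}_{|C}\otimes\nb^{-j}$. This line bundle has
degree one, so it has only one section up to scalars. This proves the
first statement. It also shows that $U$ has a basis
$\{\sigma_j\}_{j\in J}$, where $\sigma_j$ vanishes to order $j$
along $C$.

Write $C=\co/(\z+\tau\z)$ and
$\theta(z)=\sum_{n\in\z}e^{\pi in^2\tau+2\pi inz}$. We can trivialize
the pull-backs of ${M_m}_{|C}$ and $\nb^{-1}$ to $\co$ so that, for
every $j$, the section of ${M_m}_{|C}\otimes\nb^{-j}$ is
$\theta(x+\xi+j\nu)$. Here $\xi$ is a constant and $\nu\in\co$
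represents the class of $\nb^{-1}$. Since
$\nb=\oc_C(2H-p_1-\cdots-p_8)$ and the points are very general on $C$,
we may assume that $\nu$ avoids any given countable set depending on
$\tau$.

Near a point of $C$ choose coordinates $(x,y)$ on $Y$, with
$C=\{y=0\}$, and a generator of $M_m$, compatibly with these
trivializations. Up to scalars,
\[
\sigma_j=y^j\theta(x+\xi+j\nu)+O(y^{j+1}).
\]
As $\varepsilon\to 0$, the function
$\varepsilon^{-j}\sigma_j(x,\varepsilon y)$ tends locally uniformly to
$y^j\theta(x+\xi+j\nu)$. By semicontinuity it is enough to show that
the $(a-1)$-jets of these limits have maximal rank at a general point
$(x,1)$. Enlarging or shrinking the finite set $J\subset\z$, we may
assume that $\#J=T_a$. Put $z=x+\xi$. Applying
$\partial_x^\alpha(y\partial_y)^\beta$ we obtain the square matrix
\[
\bigl(j^\beta\theta^{(\alpha)}(z+j\nu)\bigr)_{j\in J,\
\alpha+\beta<a}.
\]
For $\nu\neq 0$, column operations turn it into
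$\bigl(\psi_{\alpha\beta}(z+j\nu)\bigr)$, where
$\psi_{\alpha\beta}(z)=z^\beta\theta^{(\alpha)}(z)$.

The functions $\psi_{\alpha\beta}$ are linearly independent. Indeed,
in a relation $\sum z^\beta g_\beta(z)=0$ with $1$-periodic $g_\beta$,
each $g_\beta$ vanishes. Moreover the derivatives of $\theta$ are
independent, because $\theta$ has infinitely many non-zero Fourier
coefficients. Hence the Wronskian $W(z)$ of the $\psi_{\alpha\beta}$
is not identically zero. Taylor expansion in $\nu$ gives
\[
\det\bigl(\psi_{\alpha\beta}(z+j\nu)\bigr)
=c_J\,W(z)\,\nu^{e}+O(\nu^{e+1}),\qquad e=\binom{T_a}{2},
\]
where $c_J$ is a non-zero multiple of the Vandermonde determinant of
$J$. The left side is entire in $(z,\nu)$, so it vanishes identically
in $z$ only for $\nu$ in a discrete set. As there are countably many
pairs $(a,J)$, the lemma follows.
\end{proof}

We also need to control the growth of $\Phi$.

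\begin{lemma}\label{growth}
Suppose that $\Phi(m-1)>0$ or that $s\leq 1$, and let $b\geq 1$. If
$\Phi(m)-\Phi(m-1)<T_b$, then $\Phi(m+1)-\Phi(m)<T_{b+1}$.
\end{lemma}
\begin{proof}
Let $s_c=\#\{i\mid a_i\geq c\}$, and let $t_1\geq\cdots\geq t_n$ be
the list containing $s_c$ copies of $T_c$ for each $c\geq 1$. Then
\begin{equation}\label{phi}
\Phi(m)=\max_{0\leq k\leq n}\phi_m(k),\qquad
\phi_m(k)=T_{m+1-k}-\sum_{j>k}t_j.
\end{equation}

Assume first that $\Phi(m-1)>0$. Let $k$ be the smallest index at
which $\phi_{m-1}$ is maximal, and put $u=m-k\geq 1$. We have
\[
u+1=\phi_m(k)-\phi_{m-1}(k)\leq\Phi(m)-\Phi(m-1)<T_b.
\]
Decreasing $b$ if necessary, we may assume that
$T_{b-1}<u+2\leq T_b$, and then $b\geq 2$. Comparing $k$ with $k\pm 1$
we get $t_{k+1}\leq u$ if $k<n$, and $t_k\geq u+2$ if $k>0$. So
$t_1,\ldots,t_k$ are exactly the terms of the list which are at least
$T_b$. Since $\phi_{m-1}(k)>0$, we have
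\[
s_bP_{b-1}\leq\sum_{j>k}t_j<T_u\leq T_{T_b-2}<bP_{b-1},
\]
where the last inequality is equivalent to $b(b-2)(b-3)+24>0$.
Therefore $s_c\leq b-1$ for all $c\geq b$.

We claim that $\phi_{m+1}$ attains its maximum at some
$k'\geq k-s_b$. This is trivial if $k=0$. If $k>0$, then $s_b>0$, and
the inequality $\phi_{m-1}(k)>\phi_{m-1}(k-s_b)$ gives
$u+(s_b+1)/2<T_b$. Let $c>b$ with $s_c>0$. On the interval of indices
$j$ with $t_j=T_c$, the differences
\[
\phi_{m+1}(j)-\phi_{m+1}(j-1)=T_c-(m+3-j)
\]
increase with $j$. The mean of $m+3-j$ on this interval is
\begin{align*}
u+3+s_b+\cdots+s_{c-1}+\frac{s_c-1}{2}
&<T_b+2+\frac{s_b}{2}+s_{b+1}+\cdots+s_{c-1}+\frac{s_c}{2}\\
&\leq T_b+2+(c-b)(b-1)\leq T_c.
\end{align*}
So the differences have positive sum on every final segment of the
interval. These intervals cover $1\leq j\leq k-s_b$, which proves the
claim. It follows that
\[
\Phi(m+1)-\Phi(m)\leq\phi_{m+1}(k')-\phi_m(k')\leq u+2+s_b
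\leq T_b+b-1<T_{b+1}.
\]

It remains to consider the case $s\leq 1$ and $\Phi(m-1)=0$. Put
$a=a_1$, or $a=0$ if $s=0$. Then
$\Phi(m)=\max_{0\leq c\leq a}(T_{m+1-a+c}-P_c)$. This vanishes for
$m<a$, while $1\leq\Phi(a)\leq 2$ and $\Phi(a+1)\leq 6$. Hence
$m\leq a$. If $m<a$, then $\Phi(m+1)-\Phi(m)\leq 2<T_2$. If $m=a$,
then $b\geq 2$ and $\Phi(m+1)-\Phi(m)\leq 5<T_3$.
\end{proof}

\begin{theo}\label{levelone}
Let $A\geq 1$ be an upper bound for $a_1,\ldots,a_s$. If $s\leq 2$, or
if $D_{m-A+1}$ is effective, then
\[
\dim\ls_3(2m,m^7,m-1,a_1,\ldots,a_s)=\Phi(m)-1.
\]
For given $a_1,\ldots,a_s$, this equality holds for all $m$ with at
most $A-1$ exceptions.
\end{theo}
\begin{proof}
The last statement follows from the first. Indeed, let $m_0$ be the
least integer with $h(m_0)>0$. Then $h(m)=\Phi(m)=0$ for $m<m_0$, and
the first statement applies to $m\geq m_0+A-1$.

We argue by induction on $s$. For $s=0$, Lemma~\ref{theta} gives
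$h(m)-h(m-1)\leq m+1$ for $m\geq 0$, so $h(m)\leq T_{m+1}=\Phi(m)$.
For the inductive step, let $D_m,h,\Phi$ refer to
$a_1,\ldots,a_{s-1}$, let $h',\Phi'$ refer to $a_1,\ldots,a_s$, and
put $a=a_s$.

The image $U_m$ of $H^0(D_m)$ in $H^0(Y,M_m)$ has dimension
$N(m)=h(m)-h(m-1)$. Multiplication by the equation of another quadric
of the pencil embeds $U_{m-1}$ in $U_m$, so $N$ is non-decreasing.
Take the last point $p$ general on $Y$. A section of $D_m$ with
multiplicity at least $b$ at $p$ restricts to an element of $U_m$ with
the same property. If this restriction vanishes, the section comes
from a section of $D_{m-1}$ with multiplicity at least $b-1$ at $p$.
Applying Lemma~\ref{theta} for $b=a,\ldots,1$ we get, for every $m$,
\begin{equation}\label{upper}
h'(m)\leq h(m-a)+\sum_{i=0}^{a-1}\max\bigl(0,N(m-i)-T_{a-i}\bigr).
\end{equation}

Now fix $m$ as in the statement and put $\delta_i=N(m-i)-T_{a-i}$. Let
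$k\in\{0,\ldots,a\}$ be the least integer such that $\delta_i\geq 0$
for all $k\leq i<a$. We claim that $h(n)=\Phi(n)$ for all $n\geq m-k$,
and that $\delta_i<0$ for all $i<k$. Granting this, \eqref{upper}
becomes
\[
h'(m)\leq h(m-k)-P_{a-k}=\Phi(m-k)-P_{a-k}\leq\Phi'(m),
\]
which completes the induction.

If $s\leq 2$, the first part of the claim holds by induction. Suppose
instead that $h'(m-A+1)>0$. We show that
\begin{equation}\label{pos}
h(m-k-A+1)>0.
\end{equation}
This is clear for $k=0$, since $h\geq h'$. Let $k>0$, so that
$\delta_{k-1}<0$. By~\eqref{upper}, applied to $m-A+1$, there is
$i\in\{0,\ldots,a\}$ with $N(m-A+1-i)>T_{a-i}$. Since $k\leq A$, we
obtain
\[
T_{a-i}<N(m-A+1-i)\leq N(m-k+1)<T_{a-k+1}.
\]
Hence $i\geq k$, and~\eqref{pos} follows from $N(m-A+1-i)>0$. By
induction, $h(n)=\Phi(n)>0$ for all $n\geq m-k$.

In both cases Lemma~\ref{growth} applies to $\Phi$. It shows that
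$\delta_i<0$ implies $\delta_{i-1}<0$ for $1\leq i<k$. Since
$\delta_{k-1}<0$ when $k>0$, the claim is proved.
\end{proof}

The hypothesis of the theorem is satisfied whenever $\Phi(m-A+1)>0$.
We do not know whether exceptional values of $m$ actually occur.

\section{Linear systems through nine points}

For $r\leq 8$ we use the theorem of De Volder and
Laface~\cite[Theorem 5.3]{dl}: a system in standard form with
$d\geq m_1$ has dimension~\eqref{formula}. With nine points there is
only one quadric, and the problem reduces to the plane by the
restriction argument of~\cite{dl}, which is also used in~\cite{bdp2}.

\begin{propo}\label{nine}
If the Harbourne--Hirschowitz conjecture holds for ten points of
$\p^2$, then Conjecture~\ref{conj} holds for $r=9$.
\end{propo}
\begin{proof}
Let $\ls$ be non-empty and in standard form, with $q(\ls)\geq 0$ and
all $\ls l_{ij}\geq -1$. We have to prove that $h^1(\ls)=0$. Put
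$n=m_9$ and $\ls_j=\ls-jQ$ for $0\leq j\leq n$. These systems are in
standard form and have the same intersections with the lines as $\ls$.
The degree of $\ls_j$ exceeds its first multiplicity by $d-m_1-j$, and
$d-m_1\geq n-1$.

The system $\ls_n$ involves at most eight points. If $d-m_1\geq n$,
then $h^1(\ls_n)=0$ by~\cite{dl}. If $d-m_1=n-1$, then
$m_2=\cdots=m_9=n$ and $\ls_n=\ls_3(e,e+1)$ with $e\geq -1$. This
system has $h^0=\chi=0$, so again $h^1(\ls_n)=0$. Since
$h^2(\ls_n-Q)=0$, we deduce that $h^1({\ls_n}_{|Q})=0$, and so
$q(\ls_n)\geq 0$. By~\eqref{q}, the number $q(\ls_j)$ is a quadratic
polynomial in $j$ with leading coefficient $-1/2$. It is non-negative
at $0$ and at $n$, hence for all $0\leq j\leq n$.

For $j<n$ the degree of $\ls_j$ is at least its first multiplicity.
By~\cite[Proposition 6.1]{lu2}, the restriction to $Q$ of such a
system in standard form meets every $(-1)$-curve non-negatively. By
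assumption it is therefore non-special, and $q(\ls_j)\geq 0$ gives
$h^1({\ls_j}_{|Q})=0$. We conclude that
$h^1(\ls_0)\leq h^1(\ls_1)\leq\cdots\leq h^1(\ls_n)=0$.
\end{proof}

\section{Examples}

We begin with a small instance of Proposition~\ref{union}.

\begin{example}
The system $\ls=\ls_3(24,12^5,11^3,8^2)$ has ten points and is in
standard form. It satisfies $v(\ls)=6$, $q(\ls)=1$ and
$\ls l_{ij}\geq 0$. On the other hand,
\[
\ls-Q_1-Q_2=\ls_3(20,10^5,9^3,7^2)
\]
has virtual dimension $7$. So $\ls$ is special.
\end{example}

The next two examples illustrate Theorem~\ref{levelone}.

\begin{example}
For $\ls=\ls_3(10,5^7,4,3^2)$ we have $v(\ls)=q(\ls)=0$, while
Theorem~\ref{levelone} gives $\dim\ls=1$. The system is
$Q_1+Q_2+\bl$. It contradicts Conjecture~\ref{conj} as literally
stated, but not the version of~\cite{lu2}. It lies in the range
classified by computer in~\cite{bbcs}, and we claim no novelty for it.
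\end{example}

\begin{example}
Let $\ls=\ls_3(90,45^7,44,9^4)$, so that $q(\ls)=1$ and $v(\ls)=420$.
Removing one, two, three or four of the quadrics $Q_1,\ldots,Q_4$
gives virtual dimension $419$, $419$, $420$ and $422$ respectively.
Since $\Phi(37)\geq T_{38}-4P_9=81$, Theorem~\ref{levelone} applies,
and~\eqref{phi} gives $\dim\ls=422$. All four quadrics are fixed, but
no three of them detect the speciality.
\end{example}

Finally, the system of Theorem~\ref{sextic} is not the only multiple
surface which contradicts the conjecture.

\begin{example}
The systems $\ls_3(18,9^7,6^3,3)$ and $\ls_3(24,12^7,8^3,4)$ contain
$3S$ and $4S$ respectively. Both are in standard form, meet all the
lines $l_{ij}$ non-negatively and have virtual dimension $-4$. The
values of $q$ are $4$ and $7$.
\end{example}

\begin{example}
The system $\ls_3(7,5,3^8,2)$ has virtual dimension $0$, so its double
$\ls=\ls_3(14,10,6^8,4)$ is non-empty. It has ten points, it is in
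standard form, and $q(\ls)=2$. We have $v(\ls)=-9$, and the eight
lines $l_{12},\ldots,l_{19}$ have $t_{1j}=2$. Hence~\eqref{formula}
equals $-1$, and the procedure of~\cite{lu} wrongly declares $\ls$ to
be empty.
\end{example}

\begin{thebibliography}{99}

\bibitem{bb}
E. Ballico and M. C. Brambilla, \emph{Postulation of general quartuple
fat point schemes in $\p^3$}, J. Pure Appl. Algebra \textbf{213}
(2009).

\bibitem{bbcs}
E. Ballico, M. C. Brambilla, F. Caruso and M. Sala, \emph{Postulation
of general quintuple fat point schemes in $\p^3$}, J. Algebra
\textbf{363} (2012); arXiv:1103.5317.

\bibitem{bdp1}
M. C. Brambilla, O. Dumitrescu and E. Postinghel, \emph{On a notion of
speciality of linear systems in $\p^n$}, Trans. Amer. Math. Soc.
\textbf{367} (2015); arXiv:1210.5175.

\bibitem{bdp2}
\bysame, \emph{On linear systems of $\p^3$ with nine base points},
Ann. Mat. Pura Appl. \textbf{195} (2016), 1551--1574.

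\bibitem{dl}
C. De Volder and A. Laface, \emph{On linear systems of $\p^3$ through
multiple points}, J. Algebra \textbf{310} (2007); arXiv:math/0311447.

\bibitem{du}
M. Dumnicki, \emph{On hypersurfaces in $\p^3$ with fat points in
general position}, Univ. Iagel. Acta Math. \textbf{46} (2008).

\bibitem{ga}
F. Galuppi, \emph{Collisions of fat points and applications to
interpolation theory}, arXiv:1803.02746.

\bibitem{hi}
A. Hirschowitz, \emph{Une conjecture pour la cohomologie des diviseurs
sur les surfaces rationnelles g\'en\'eriques}, J. Reine Angew. Math.
\textbf{397} (1989), 208--213.

\bibitem{lu}
A. Laface and L. Ugaglia, \emph{On a class of special linear systems
of $\p^3$}, Trans. Amer. Math. Soc. \textbf{358} (2006);
arXiv:math/0311445.

\bibitem{lu2}
\bysame, \emph{Standard classes on the blow-up of $\p^n$ at points in
very general position}, Comm. Algebra \textbf{40} (2012);
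arXiv:1004.4010.

\bibitem{oai}
OpenAI, \emph{Nagata's conjecture for plane curves}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{te}
J. Tevelev, \emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\bibitem{ya}
S. Yang, \emph{Linear systems in $\p^2$ with base points of bounded
multiplicity}, J. Algebraic Geom. \textbf{16} (2007);
arXiv:math/0406591.

\bibitem{za}
A. Zahariuc, \emph{Interpolation of fat points on K3 and abelian
surfaces}, arXiv:2312.12092.

\end{thebibliography}
\end{document}
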